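\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\E{\mathcal E}
\def\ve{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On the values of the Pythagoras number of totally real orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

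\begin{abstract}
Pythagoras numbers of orders in totally real number fields are known to be unbounded, but only a few small integers are known to occur. We prove that every sufficiently large integer is the Pythagoras number of infinitely many such orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a commutative ring. If $\gamma\in\O$ is a sum of squares, its \emph{length} is the least number of squares of elements of $\O$ that add up to $\gamma$. The \emph{Pythagoras number} $\P(\O)$ is the supremum of all these lengths. For instance, $\P(\Z)=4$ by Lagrange's theorem.

A basic question about this invariant is which values it takes. For fields, it was settled by Hoffmann \cite{Ho}: every positive integer is the Pythagoras number of a formally real field. This paper concerns the same question for orders in number fields. If the field is not totally real, then $\P(\O)\le 5$ (see \cite[Section 1]{KRS}), so we consider only totally real fields.

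Scharlau \cite{Sc} proved that Pythagoras numbers of totally real orders are finite but unbounded, and Kala and Yatsyna \cite{KY} bounded them in terms of the degree. Exact values have been found only in small degrees. Real quadratic orders give $3$, $4$ and $5$, mainly by the work of Peters \cite{Pe}. Tinkov\'a \cite{Ti} obtained the value $6$ in the simplest cubic fields, and Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a \cite{KRS} obtained $7$ in biquadratic fields. We have found no larger exact value in the literature. For rings of integers of totally real fields of infinite degree, the values $1$, $2$, $3$ and $\infty$ were obtained by Daans, Gajovi\'c, Man and Yatsyna \cite{DGMY}.

We prove the analogue of Hoffmann's theorem for orders, up to finitely many values.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that every integer $n\ge n_0$ is the Pythagoras number of infinitely many orders in totally real number fields.

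More precisely, there are a totally real field $\Omega$ of infinite degree and a constant $C$ with the following property. For every $n\ge n_0$ there are a prime $p\le Cn^{1/4}$ and a number field $K_n\subset\Omega$ such that every number field $K$ with $K_n\subseteq K\subset\Omega$ has an order $\O\supseteq p^3\O_K$ with $\P(\O)=n$.
\end{theorem}

In particular, for every $N$ there is a single totally real number field whose orders take all the values $n_0,n_0+1,\dots,N$.

The values $6$ and $7$ were found by exhibiting an element whose length meets the bound of Kala and Yatsyna. In large degrees no sharp upper bound is available, and we proceed differently. We construct an order with $\P(\O)\ge n$ and pass to smaller and smaller suborders, in such a way that the value $n$ cannot be skipped.

Several ideas are borrowed. As in \cite{Sc} and \cite{Ti}, the lower bound comes from one element whose decompositions into squares can be analysed directly. Shortening unwanted sums of squares generically, while one element is protected, is modelled on Hoffmann's construction of fields. We let the degree grow while the root discriminant stays bounded, as in the recent counterexamples to the unit distance and sum-product conjectures \cite{Al,BSSZ}. We also need a local--global principle that is uniform in such a family. The explicit bounds of \cite{KMVY} are not uniform in this sense, so we derive what we need from the Siegel--Weil formula.

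Section \ref{sec:prelim} collects these tools. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:small} describes the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

Fix a product $D_0$ of eight distinct primes congruent to $1$ modulo $4$, and put $F_0=\Q(\sqrt{D_0})$. Let $\Omega$ be the maximal pro-$2$ extension of $F_0$ unramified at all places, and let $\A$ be its ring of integers. The field $\Omega$ is totally real and Galois over $\Q$, and $2$ is unramified in it. By a \emph{layer} we mean a finite extension of $F_0$ inside $\Omega$. Every layer has root discriminant $\sqrt{D_0}$.

The letter $C$ denotes positive constants that may change from line to line. They depend only on $D_0$ and on the number $k$ of squares, when there is one. \emph{They never depend on the layer.}

A layer $F$ of degree $d$ is embedded in $\R^d$ in the usual way. Absolute values, square roots, maxima and inequalities in $\R^d$ are understood coordinatewise. For $t\in\R^d$ and a fractional ideal $\fa$, we put
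\[
\|t\|=\max_j|t_j|,\qquad \nm(t)=|t_1\cdots t_d|^{1/d},\qquad \nm(\fa)=(N\fa)^{1/d}.
\]
These do not change when $F$ is enlarged, and $\nm(t+t')\ge\nm(t)+\nm(t')$ for $t,t'\ge0$. We write $H$ for the absolute multiplicative Weil height. Congruences modulo rational integers are taken in $\A$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item Let $F$ be a layer, $\Sigma$ a finite set of its primes, $N\ge1$ and $\epsilon>0$. There are layers $F'\supseteq F$ of arbitrarily large degree which have $N$ independent quadratic extensions in $\Omega$, and in which every prime $\fp$ above $\Sigma$ has $\nm(\fp)\le1+\epsilon$.
\item There is an infinite set $\E$ of units of $\A$, stable under $\Gal(\Omega/\Q)$, such that $\|\ve^{\pm1}\|\le C$ for all $\ve\in\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By genus theory, $G=\Gal(\Omega/F_0)$ has generator rank $g\ge6$. By Shafarevich's bound \cite[Chapter X]{NSW}, its relation rank is at most $g+2<g^2/4$. Pro-$2$ groups of finite rank satisfy the Golod--Shafarevich inequality \cite[Interlude D]{DDMS}, so $G$ has infinite rank. Hence every open subgroup of $G$ has open subgroups requiring arbitrarily many generators. The decomposition groups are procyclic, so they have infinite index. Thus each prime splits into arbitrarily many primes of equal norm in large Galois layers. This gives (1).

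By the class number formula, a layer of degree $d$ has regulator at most $C^d$. A central hyperplane section of $[-T,T]^d$ has volume at least $(2T)^{d-1}$ \cite{Va}. By van der Corput's form of Minkowski's theorem, for a large constant $T$ there are at least $2^d$ units with $|\log|\ve||\le T$. Letting $d$ grow gives (2); compare \cite[Section 3]{BSSZ}.
\end{proof}

\begin{lemma}\label{lem:box}
Let $F$ be a layer of degree $d$, and let $t\in\R^d_{>0}$.
\begin{enumerate}
\item A coset of a fractional ideal $\fa$ has at most $(1+2\nm(t)/\nm(\fa))^d$ points with $|x|\le t$.
\item If $\nm(t)\ge C$, then every coset of $\O_F$ in $\R^d$ has a point with $|x|\le t$.
\item For $h\ge 1$, the field $F$ has at most $(Ch^2)^d$ elements of height at most $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of the coset cannot differ by less than $t\nm(\fa)/\nm(t)$ in every coordinate. Comparing volumes gives (1).

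For (2), take a smooth $f\ge0$ supported in $[-1,1]$ with integral $1$, and sum $\prod_jf(x_j/t_j)$ over the coset. By Poisson summation, the sum is positive provided that
\[
C^d\sum_{0\ne u\in\fd^{-1}}\prod_j(1+|t_ju_j|)^{-3}<1,
\]
where $\fd$ is the different. Each $u$ here has $\nm(tu)\ge T:=\nm(t)/\sqrt{D_0}$. If $T\ge1$, the points $tu$ are therefore $1$-separated in the supremum norm, and $\sum_u\prod_j(1+|t_ju_j|)^{-2}\le C^d$. So the left side is at most $(C/T)^d$.

For (3), take a prime $\ell\nmid D_0$ with $2h^2<\ell\le Ch^2$. Distinct elements of height at most $h$ have distinct images in $\mathbb P^1(\O_F/\ell)$, which has at most $(2\ell)^d$ points.
\end{proof}

\begin{lemma}\label{lem:local}
Over the completion of $\O_F$ at any prime of a layer $F$, a diagonal form $Q$ with at least six coefficients, all units, represents every integer primitively.
\end{lemma}

\begin{proof}
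Let $B$ be the bilinear form with $B(z,z)=Q(z)$. In the first five variables there are an isotropic vector $v$ and a vector $w$ with $B(v,w)=1$. The vectors $w+av$ are primitive, and $Q(w+av)=Q(w)+2a$. Since $2$ is unramified, the sixth variable supplies every residue modulo $2$.
\end{proof}

\begin{proposition}\label{prop:count}
For every $k\ge7$ there is a constant $Z(k)$ with the following property. Let $F$ be a layer of degree $d$, and let $(\Lambda_0,Q)$ be an orthogonal sum of $k$ totally positive unimodular $\O_F$-lattices of rank one. Let $\fg$ be an ideal, let $\alpha\in\fg^2$ be totally positive, and put $\Lambda=\fg\Lambda_0$ and $Z=\nm(\sqrt\alpha)/\nm(\fg)$.
\begin{enumerate}
\item The equation $Q(z)=\alpha$ has at most $C^dZ^{(k-2)d}$ solutions in $\Lambda$.
\item Suppose that $Z\ge Z(k)$. Let $\fn$ be a squarefree ideal with $\nm(\fn)\le2$. Let $Y$ be a coset of $\fn\Lambda$ in $\Lambda$ whose completion at each $\fp\mid\fn$ contains a solution that is primitive in $\Lambda_\fp$. Then $Y$ contains at least $C^{-d}Z^{(k-2)d}$ solutions.
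\end{enumerate}
\end{proposition}

\begin{proof}
After scaling, $\fg$ is integral and $\nm(\fg)\le C$. In case (1), put $\fn=\O_F$ and $Y=\Lambda$. Write $r_Y$ for the number of solutions in $Y$. The Siegel--Weil formula \cite{We} (see \cite{Sh} for cosets) says that a weighted average of $r_{Y'}$, over the cosets $Y'$ everywhere locally isometric to $Y$, equals
\begin{equation}\label{eq:siegel}
\Bigl(\frac{\pi^{k/2}}{\Gamma(k/2)}\Bigr)^d\,\operatorname{disc}(F)^{-(k-1)/2}\,Z^{(k-2)d}\prod_\fp\delta_\fp .
\end{equation}
Here $\delta_\fp$ is the density of $Q|_{Y_\fp}$ at $\alpha$, with respect to the Haar probability measures of $\Lambda_\fp$ and $\fg_\fp^2$.

Put $q=N\fp$. A normalized quadratic Gauss sum of conductor $\fp^j$ has absolute value at most $q^{-j/2}$ for odd $\fp$, and at most $q^{-(j-1)/2}$ for $\fp\mid2$. Therefore $\delta_\fp\le q^3$ always, and $|\delta_\fp-1|\le\sum_{j\ge1}q^{j(1-k/2)}\le q^{-2}$ for $\fp\nmid2\fn$. For $\fp\mid2\fn$ there is a primitive solution in $Y_\fp$, by hypothesis or by Lemma \ref{lem:local}, and Hensel's lemma gives $\delta_\fp\ge q^{-3k}$. So \eqref{eq:siegel} lies between $C^{-d}Z^{(k-2)d}$ and $C^dZ^{(k-2)d}$. As $Z\ge 1$ and $k/2<k-2$, it remains to prove that $|r_Y-r_{Y'}|\le C^dZ^{kd/2}$.

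Let $\theta_Y(w)=\sum_{z\in Y}e^{2\pi i\Tr(wQ(z))}$ and $y=1/\alpha$. By Fourier inversion, it is enough to show that
\begin{equation}\label{eq:theta}
|\theta_Y(x+iy)-\theta_{Y'}(x+iy)|\le C^d\nm(y)^{-kd/4}\qquad(x\in\R^d).
\end{equation}
Minkowski's theorem gives a nonzero pair $(a,b)\in\O_F^2$ with $|b|\le Cy^{-1/2}$ and $|bx-a|\le y^{1/2}/2$. As $\nm(y)\le1$, we have $b\ne0$. Let $\fq$ be the denominator ideal of $a/b$, and put
\[
w=x+iy-a/b,\qquad \varrho=\frac{\nm(y)}{\nm(|w|)^2\nm(\fq)^2}\ge C^{-1}.
\]
The function $f(z)=1_Y(z)e^{2\pi i\Tr(aQ(z)/b)}$ on $\Lambda$ has period $\fq\fn\Lambda$. Squaring shows that each of its Fourier coefficients has $|\hat f(u)|^2$ bounded by the proportion of $z\in\Lambda$ with $2(a/b)\fn B(z,\Lambda)\subseteq\fd^{-1}$. Thus $|\hat f(u)|\le C^d\nm(\fq)^{-kd/2}$. Poisson summation gives
\[
\theta_Y(x+iy)=\frac{\prod_j(-2iw_j)^{-k/2}}{\operatorname{covol}\Lambda}\sum_{u\in(\fq\fn\fg\fd)^{-1}\Lambda_0}\hat f(u)\,e^{-\pi i\Tr(Q(u)/2w)}.
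\]
The term $u=0$ depends only on local data, so it is the same for $Y'$. For $u\ne0$, the inequality of arithmetic and geometric means gives $\frac\pi2\Tr(Q(u)y/|w|^2)\ge d\varrho/C$. By packing balls, at most $(CT/d\varrho)^{kd/2}$ nonzero $u$ make this quantity at most $T$. Integrating against $e^{-T}dT$, we find that the absolute values of the exponentials with $u\neq0$ add up to at most $(C/\varrho)^{kd/2}$. These terms therefore contribute at most $C^d(\nm(y)\varrho)^{-kd/4}$, which proves \eqref{eq:theta}.
\end{proof}

Finally, let $p\nmid2D_0$ be a prime. If $\fq\mid p$ is an ideal of a layer, we give the set of primes of $\Omega$ above $\fq$ the \emph{measure} $\log_p\nm(\fq)$. The set of all primes above $p$ has measure $1$. We say that $\xi$ \emph{vanishes} at a prime if it has positive valuation there. By the product formula,
\begin{equation}\label{eq:vanish}
\text{if $\xi\ne0$ vanishes on a set of measure $\theta$, then $H(\xi)\ge p^\theta$.}
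\end{equation}
If $\xi$ is integral, then even $\nm(\xi)\ge p^\theta$. We also note that
\begin{equation}\label{eq:unique}
\text{a class of $\A/p^2\A$ has at most one element $y$ with $\|y\|<p^2/2$.}
\end{equation}
Such an element is thus fixed by every automorphism that fixes its class.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first describe the method. We take an element $\alpha_0=\beta_1+\dots+\beta_r$, where $r$ is about $n/10$, and write each $\beta_j$ as a sum of ten squares in many independent ways. We build an additive group $V\subset\A$ in which $\alpha_0$ has only the resulting representations, while every other long sum of squares of comparable small elements can be shortened. After multiplying $V$ by $p$ and by a suitable unit, we embed it in an order.

In this order, at least $99\%$ of any shortest representation with $n+1$ terms comes from the chosen decompositions of the $\beta_j$. We know nothing about the other terms. However, we can keep them when passing to a suborder, and lengths cannot decrease in a suborder. This lets us remove the $\beta_j$ one at a time until the Pythagoras number equals $n$.

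\subsection{Elements of large norm}

\begin{lemma}\label{lem:large}
Let $\eta>0$ and $J=\lceil12/\eta\rceil$, and let $p$ be a prime that is large in terms of $\eta$. Let $\O\supseteq p^3\O_K$ be an order of a layer $K$. Then every totally positive $\gamma\in\O$ with $\nm(\gamma)\ge p^{6+\eta}$ is a sum of $J+11$ squares in $\O$.
\end{lemma}

\begin{proof}
Put $q=p^3$, $B=\lceil q^{1/J}\rceil$ and $t=\sqrt\gamma/\nm(\sqrt\gamma)$. In $\O/q\O_K$, every element is a difference of two squares and $-1$ is a sum of two squares. So every element is a sum of three squares. Hence there are $b_0,\dots,b_{J+2}\in\O$ with $\sum b_j^2\equiv\gamma$ and, for $j<J$, $b_j\equiv B^j$ modulo $q$. By Lemma \ref{lem:box}(2), we may take $|b_j|\le Cqt$.

Choose $w\in\O_K$ with $|w|\le Cqt$ and $2qw\equiv\gamma-\sum b_j^2\pmod{q^2}$. Repeated division by $B$, again using Lemma \ref{lem:box}(2), gives $w=\sum_{j<J}B^jw_j$ with $w_j\in\O_K$ and $|w_j|\le CBt$. Replace $b_j$ by $b_j+qw_j$ for $j<J$. Now $\gamma-\sum b_j^2=q^2\gamma'$ with $\gamma'\in\O_K$, and $\sum b_j^2\le\gamma/2$ because $B^2\le4p^{\eta/2}$. By Proposition \ref{prop:count}, $\gamma'$ is a sum of eight squares in $\O_K$.
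\end{proof}

\subsection{Generic decompositions}

The next proposition writes given elements $\alpha_s$ as sums of squares so generically that another element $\alpha_0$ can use these squares only through the sums $\alpha_s$.

\begin{proposition}\label{prop:generic}
Let $k\ge10$. Let $L$ be large in terms of $k$, let $p$ be a prime that is large in terms of $k$ and $L$, and put $R=\lfloor p^2/L\rfloor$. Let $F$ be a layer, and let $\alpha_0\in\O_F$ satisfy $\|\alpha_0\|\le R^2$.

For each $s$ in a finite set, let $\fg_s\subseteq\O_F$ be an ideal prime to $p$, let $\alpha_s\in\fg_s^2$ be totally positive, and let $\kappa_s\in\O_F$. Assume that $Z_s:=\nm(\sqrt{\alpha_s})/\nm(\fg_s)\ge Z(k)$. Then there are nonzero $z_{sl}\in\fg_s\A$ with $\sum_{l=1}^kz_{sl}^2=\alpha_s$ and the following properties.
\begin{enumerate}
\item For each $(s,l)$, some $\sigma_{sl}\in\Gal(\Omega/F)$ changes the sign of $z_{sl}$ and fixes all the other $z_{s'l'}$.
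\item Suppose that $\alpha_0=\sum_iy_i^2$, where $y_i\in\A$ and
\[
y_i\equiv u_i+\sum_{s,l}c_{isl}\kappa_sz_{sl}\pmod{p^2},\qquad u_i\in\O_F,\quad c_{isl}\in\Z .
\]
Then $y_i=y_i^0+\sum_{s,l}\mu_{isl}z_{sl}$, where
\begin{equation}\label{eq:half}
y_i^0\in u_i+\tfrac12p^2\O_F,\qquad \mu_{isl}\in c_{isl}\kappa_s+\tfrac12p^2\fg_s^{-1}.
\end{equation}
The columns $(\mu_{isl})_i$ are pairwise orthogonal, $t_s=\sum_i\mu_{isl}^2$ does not depend on $l$, and
\begin{equation}\label{eq:formal}
\alpha_0=\sum_i(y_i^0)^2+\sum_st_s\alpha_s .
\end{equation}
If $i$ is such that, for every $s$, at least six of $\mu_{is1},\dots,\mu_{isk}$ are zero, then \eqref{eq:half} holds for this $i$ without the factors $\frac12$.
\item Suppose that $Z_s\ge p$. Let $b\in\O_F$, and assume that the set $S$ of primes above $p$ not dividing $b$ has measure at least $3/4$. Then, for each $l$, no $\xi\in\Omega$ with $H(\xi)\le p^{1/10}$ is congruent to $bz_{sl}$ at all primes of $S$.
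\end{enumerate}
\end{proposition}

\begin{proof}
We abbreviate $(s,l)$ to $\nu$. We will choose the $z_\nu$ at random in independent quadratic extensions of a large layer $F'$.

\emph{Step 1: data that do not depend on $F'$.} For each $s$ and each integer $0\le c<p^2$, let
\[
\Gamma=\{(z,w)\in\fg_s\times\O_F:\ w\equiv2c\kappa_sz\pmod{p^2}\}.
\]
Put $|(z,w)|=\max(|z|/\sqrt{\alpha_s},|w|/2R)$ and $\omega=2RZ_s/p^2\le2Z_s/L$. By Minkowski's theorem, there is a nonzero $v\in\Gamma$ with $|v|\le C\omega^{-1/2}$. Write $\Gamma\cap Fv=\fb v$ and put $h=\nm(\fb)\nm(|v|)$, so that $h\le C\omega^{-1/2}$.

Call $(s,c)$ \emph{linear} if $2\omega h<1$. In that case the first coordinate of $v$ is nonzero, since otherwise $\omega h=Z_s\geq 1$. We then define $\mu_{s,c}\in F$ by $Fv=F(1,2\mu_{s,c})$. Let $\Sigma$ consist of the dyadic primes of $F$ and the primes at which one of the ideals $p^{-2}(2\mu_{s,c}-2c\kappa_s)\fg_s$ is not integral.

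Consider relations $\sum_\nu t_\nu z_\nu^2=\gamma$ of the following kind. Each $t_\nu$ is a sum of at most $R^2$ of the numbers $\mu_{s,c}^2$. The element $\alpha_0-\gamma$ is a sum of at most $R^2$ squares of elements $y\in\frac12\O_F$ with $\|y\|\le R$. Finally, $t_{sl}\ne t_{sl'}$ for some $s,l,l'$. We call these finitely many relations \emph{forbidden}. For each of them, fix an odd prime of $F$ of norm at least $7$ that divides no $\fg_s$, at which all the $t_\nu$ are integral and one difference $t_{sl}-t_{sl'}$ is a unit.

\emph{Step 2: congruence conditions.} Take a layer $F'\supseteq F$ of large degree $d$ with independent quadratic extensions $F_\nu\subset\Omega$, and let $F''$ be their compositum. Let $N_\nu$ be the set of integers of $F_\nu$ with trace zero to $F'$. As $F_\nu/F'$ is unramified, $N_\nu=\fa^{-1}\sqrt\vartheta$ with $\vartheta\O_{F'}=\fa^2$. Thus $z\mapsto z^2$ makes $N_\nu$ a totally positive unimodular lattice of rank one, and Lemma \ref{lem:box}(1) applies to it as to $\O_{F'}$. We look for $z_{sl}\in\fg_sN_{sl}$, so that (1) holds.

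We impose the following conditions, each at its own prime of $F'$.
\begin{itemize}
\item[(A)] Let $\fl\in\Sigma$, let $T$ be a set of indices that omits at least six pairs $(s,l)$ for every $s$, and let $T'\subseteq T$. At one prime above $\fl$, we require that, for $(s,l)\in T$, the element $z_{sl}$ generates $\fg_sN_{sl}$ locally if and only if $(s,l)\in T'$.
\item[(B)] Each forbidden relation must fail modulo one prime above the prime fixed for it.
\end{itemize}
Condition (A) is met by primitive local solutions of $\sum_lz_{sl}^2=\alpha_s$, by Lemma \ref{lem:local}. It implies that $z_\nu\ne0$. For (B), the conic $z_{sl}^2+z_{sl'}^2=1$ has at least six points over the residue field, so $z_{sl}^2$ takes two different values on it. Lift two such points, and complete both with the same remaining coordinates by Lemma \ref{lem:local}. The relation fails for one of these two solutions.

The number of conditions does not depend on $F'$. By Lemma \ref{lem:tower}, we can choose $F'$ so that there are enough primes and their product $\fn$ has $\nm(\fn)\le2$. The chosen local solutions define, for every $s$, a coset modulo $\fn$. We pick $(z_{sl})_l$ uniformly among the global solutions in this coset. By Proposition \ref{prop:count}, in ranks $k$ and $k-1$,
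\begin{equation}\label{eq:prob}
\text{$z_{sl}$ takes any given value with probability at most $(C/Z_s)^d$.}
\end{equation}

\emph{Step 3: unlikely events.} Fix $\nu=(s,l)$ and $c$, and consider the vectors $v'\in\Gamma\otimes N_\nu$ with $|v'|\le1$. They satisfy
\[
\det(v,v')\in p^2\fg_s\fb^{-1}N_\nu,\qquad |\det(v,v')|\le4R\sqrt{\alpha_s}\,|v| .
\]
The ratio of $\nm$ of this bound to $\nm(p^2\fg_s\fb^{-1})$ is $2\omega h$. So if $(s,c)$ is linear, the determinant is zero and $v'=(z,2\mu_{s,c}z)$.

If $(s,c)$ is not linear, Lemma \ref{lem:box}(1) shows that there are at most $(C\omega h)^d$ determinants, each belonging to at most $(C\max(1,1/h))^d$ vectors. This gives at most $(CZ_s/\sqrt L)^d$ vectors. By \eqref{eq:prob}, the probability that $z_\nu$ is the first coordinate of one of them is at most $(C/\sqrt L)^d$.

Next, suppose that (3) fails for a given $\nu$ and a given $b$ modulo $p$. If $\sigma$ fixes $F_\nu$, then $\xi-\sigma\xi$ vanishes on $S$, so $\xi\in F_\nu$ by \eqref{eq:vanish}. By Lemma \ref{lem:box}, there are at most $(Cp^{1/5})^{2d}$ such $\xi$, and each allows at most $(CZ_sp^{-3/4})^d$ values of $z_\nu$. So this event has probability at most $(Cp^{-1/3})^d$.

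The number of these events does not depend on $F'$. For large $d$ we can therefore choose the $z_\nu$ so that none of them occurs. In particular, (3) holds.

\emph{Step 4: proof of (2).} We may assume that $0\le c_{i\nu}<p^2$. We have $\|y_i\|\le R$, and taking traces shows that at most $R^2$ of the $y_i$ are nonzero. By \eqref{eq:unique}, $y_i\in F''$. The element $w=y_i-\sigma_\nu y_i$ satisfies $\|w\|\le2R$ and $w\equiv2c_{i\nu}\kappa_sz_\nu\pmod{p^2}$. By \eqref{eq:unique}, $\Gal(F''/F')$ acts on $w$ as it does on $z_\nu$, so $w\in N_\nu$. By Step 3, the pair $(s,c_{i\nu})$ is linear, and $w=2\mu_{i\nu}z_\nu$ with $\mu_{i\nu}=\mu_{s,c_{i\nu}}$.

Condition (A) with $T=T'=\{\nu\}$ now gives the second half of \eqref{eq:half} at the primes of $\Sigma$. At the other primes it holds by the definition of $\Sigma$. The element $y_i^0=y_i-\sum_\nu\mu_{i\nu}z_\nu$ is fixed by all the $\sigma_\nu$, so it is the average of the conjugates of $y_i$ over $F'$. Hence $\|y_i^0\|\le R$. As $2y_i^0\equiv2u_i\pmod{p^2}$, we get $2y_i^0\in\O_F$ by \eqref{eq:unique}. This proves \eqref{eq:half}.

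Decompose $\sum y_i^2=\alpha_0$ according to the characters of $\Gal(F''/F')$. This shows that the columns are orthogonal and that $\alpha_0=\sum_i(y_i^0)^2+\sum_\nu t_\nu z_\nu^2$, where $t_\nu=\sum_i\mu_{i\nu}^2$. By (B), this relation is not forbidden. So $t_{sl}$ does not depend on $l$, and \eqref{eq:formal} follows.

For the last assertion, let $\fl$ be dyadic, and let $T=\{\nu:\mu_{i\nu}\ne0\}$. At the prime given by (A) for $T'=\emptyset$, all the $\mu_{i\nu}z_\nu$ are integral, because $2$ is unramified. Hence $y_i^0$ is integral at $\fl$. At the prime given by $T'=\{\nu\}$, it follows that $\mu_{i\nu}z_\nu$ is integral. Hence $\mu_{i\nu}\fg_s$ is integral at $\fl$.
\end{proof}

\subsection{The group $V$}

We now fix the constants. Take a prime $\ell\nmid D_0$ with $\ell\ge Z(10)^2$ and $\ell\ve^2\ge1$ for all $\ve\in\E$. Let $C_0$ be an upper bound for all $\|\ell\ve^2\|$, and put
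\[
k=\lceil8C_0\rceil+6,\qquad M=200k,\qquad\eta=\frac1{100M}.
\]
Let $L$ be large enough for Proposition \ref{prop:generic}, both with $10$ and with $k$ squares, and for Lemma \ref{lem:twist} below. All these constants are absolute.

From now on, $n$ is large in terms of them, $p$ is the least prime with $p^4\ge4L^2C_0n$, and $R=\lfloor p^2/L\rfloor$. Thus $p^4\le Cn$ and $C_0n\le R^2$.

Put $r=\lceil n/10\rceil$. A number field contains only finitely many elements of $\E$. So we can choose $\Q$-linearly independent elements $\beta_j=\ell\ve_j^2$, $1\le j\le r$, with $\ve_j\in\E$. Let
\[
\alpha_0=\beta_1+\dots+\beta_r,\qquad\text{so that}\quad\|\alpha_0\|\le C_0n.
\]
Apply Proposition \ref{prop:generic} with ten squares, $\fg_s=\O_F$ and $\kappa_s=1$, to the family in which each $\beta_j$ occurs $n^2$ times. We call the resulting sets of ten elements \emph{packets}. The union of the $n^2$ packets belonging to $\beta_j$ is the $j$th \emph{block}, and $X$ denotes the union of all blocks.

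Since $\ell$ is unramified, the ideal $(\beta_j)$ is squarefree in every layer containing $\beta_j$. Hence
\begin{equation}\label{eq:unit}
\text{every packet generates the unit ideal.}
\end{equation}
We call a representation of $\alpha_0$ as a sum of squares \emph{standard} if, up to signs and zeros, it consists of one packet from each block. Let $V_0=\sum_{x\in X}\Z x+p^2\A$.

\begin{lemma}\label{lem:base}
Every representation of $\alpha_0$ by squares of elements of $V_0$ is standard.
\end{lemma}

\begin{proof}
Use Proposition \ref{prop:generic}(2) with $u_i=0$. By \eqref{eq:formal}, $\|y_i^0\|\le R$ and $\|\mu_{isl}\|\le R$. So \eqref{eq:half} and \eqref{eq:unique} give $y_i^0=0$ and $\mu_{isl}\in\frac12\Z$. The $\beta_j$ are linearly independent, so the numbers $t_s\geq 0$ add up to $1$ over each block.

The columns are thus orthogonal and have length at most $1$, which implies that $\sum_{s,l}\mu_{isl}^2\le1$ for every $i$. Hence each row has at most four nonzero entries, and so all the $\mu_{isl}$ are integers. Therefore each nonzero $y_i$ lies in $\pm X$, and each block has one packet with $t_s=1$, the others having $t_s=0$.
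\end{proof}

Let $\F_p^X$ be the vector space with basis $X$. No element of $X$ is divisible by $p$, so Proposition \ref{prop:generic}(1) shows that $X$ is a basis of $V_0/p^2\A$ over $\Z/p^2\Z$. Let $\phi\colon V_0\to\F_p^X$ be the homomorphism that kills $p^2\A$ and is the identity on $X$.

Let $V$ be a group with $V_0\subseteq V\subset\A$ and $V/p^2\A$ finite. A \emph{pattern} of $V$ is a tuple $(u_1,\dots,u_m)$ in $V/p^2\A$, with $n/2\le m\le n+1$, for which there are nonzero $P_1,\dots,P_m\in\A$ such that:
\begin{itemize}
\item[(P1)] the $P_i$ generate an ideal prime to $p$, and $P_iu_j\equiv P_ju_i\pmod{p^2}$ for all $i,j$;
\item[(P2)] each $u_i$ vanishes on a set of measure at most $\eta$, and $H(P_i/P_j)\le p^\eta$ for all $i,j$;
\item[(P3)] the $P_i$ span a $\Q$-vector space of dimension at least $M$.
\end{itemize}
By (P1), $u_i\equiv\kappa P_i\pmod{p^2}$ for some $\kappa\in\A$. So $P_i/P_j\equiv u_i/u_j$ at the primes above $p$ where $u_j$ is a unit. By \eqref{eq:vanish}, the pattern therefore determines $(P_i)$ up to a common factor.

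The pattern is \emph{standard} if there are $\mu\in\Omega^\times$ and $c\in\Z$ such that $\mu P_i\equiv cu_i\pmod{p^2}$ and $(\mu P_i)_i$ is part of a standard representation. In that case $p\nmid c$.

\begin{proposition}\label{prop:V}
There are a group $V$ as above and an extension $\phi\colon V\to\F_p^X$ with the following properties.
\begin{enumerate}
\item Every representation of $\alpha_0$ by squares of elements of $V$ is standard.
\item For every nonstandard pattern of $V$, there are $a_{li}\in\A$ such that
\[
\sum_{l=1}^k\Bigl(\sum_ia_{li}P_i\Bigr)^2=\sum_iP_i^2\qquad\text{and}\qquad\sum_ia_{li}u_i\in\ker\phi\quad(1\le l\le k).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The group $V_0$ satisfies (1) and has finitely many patterns. It is enough to show that a group $V$ satisfying (1) can be enlarged so that (2) holds for one given nonstandard pattern $(u_i)$, while (1) is preserved and no new pattern appears.

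Choose a layer $F$ containing the $P_i$, $\kappa$ and generators of $V$ modulo $p^2\A$. Put $\fg=\sum P_i\O_F$ and $\alpha=\sum P_i^2$. Then
\begin{equation}\label{eq:alpha}
\nm(\alpha)/\nm(\fg)^2\ge m\ge n/2\ge p^2 .
\end{equation}
Apply Proposition \ref{prop:generic} to the single triple $(\fg,\alpha,\kappa)$ to obtain $z_1,\dots,z_k$, and put $V'=V+\sum_l\Z\kappa z_l$. The automorphisms $\sigma_l$ show that this sum is direct modulo $p^2\A$. So we may extend $\phi$ by $\phi(\kappa z_l)=0$. Writing $z_l=\sum_ia_{li}P_i$, we get (2) for our pattern.

\emph{Property (1) is preserved.} Let $\alpha_0=\sum y_i^2$ with $y_i\in V'$. We use the notation of Proposition \ref{prop:generic}(2), omitting $s$. Orthogonality of the columns gives $\sum_l\mu_{il}^2\le t$. If the $i$th row has $e$ nonzero entries, then $\nm(t)\ge e/(4\nm(\fg)^2)$. With \eqref{eq:alpha} and \eqref{eq:formal}, this gives
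\[
en/8\le\nm(t\alpha)\le\nm(\alpha_0)\le C_0n,
\]
so $e\le k-6$. Therefore $y_i^0\in V$, and $\mu_{i1}P_j\equiv c_{i1}u_j\pmod{p^2}$, so that $\mu_{i1}P_j\in V$. Now \eqref{eq:formal} reads
\[
\alpha_0=\sum_i(y_i^0)^2+\sum_{i,j}(\mu_{i1}P_j)^2 .
\]
This representation lies in $V$, so it is standard. Since the pattern is not standard, all the $\mu_{i1}$ are zero. Hence $t=0$ and $y_i=y_i^0\in V$.

\emph{No new pattern appears.} Let $(u_i')$ be a pattern of $V'$, with associated elements $P'_i$. Write $u'_i\in V+\sum_lc_{il}\kappa z_l$. Choose $M$ linearly independent elements among the $P_i'$. By the pigeonhole principle, there are integers $a_i$, not all zero and supported on these indices, with $|a_i|\le p^{2k/M}=p^{1/100}$ and $\sum_ia_ic_{il}\equiv0\pmod{p^2}$ for all $l$.

Put $P^*=\sum a_iP'_i\ne0$ and $u^*=\sum a_iu'_i$. The class $u^*$ has a representative in $\O_F$, and $H(P^*/P_j')\le Mp^{1/50}$ for every $j$. By (P2) and \eqref{eq:vanish}, the set $S$ of primes above $p$ at which $\kappa u^*$ is a unit has measure at least $3/4$. For any $j$ and $l$, the element $\xi=P_j'/P^*-\sigma_l(P_j'/P^*)$ has height at most $p^{1/10}$. Locally at the primes of $S$, it satisfies
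\[
\xi\equiv2c_{jl}\kappa z_l/u^*\pmod{p^2}.
\]
If $p\nmid c_{jl}$, this contradicts Proposition \ref{prop:generic}(3), with $b$ chosen congruent to $2c_{jl}\kappa/u^*$ on $S$ and to $0$ at the other primes above $p$. So $p\mid c_{jl}$, and then $\xi=0$ by \eqref{eq:vanish}. If $p^2\nmid c_{jl}$, then $z_l$ vanishes on $S$, which again contradicts Proposition \ref{prop:generic}(3). Hence $(u_i')$ is a pattern of $V$.
\end{proof}

Fix this $V$. Let $F_1$ be a layer, Galois over $\Q$, that contains $X$, generators of $V$ modulo $p^2\A$, and the $a_{li}$ for all nonstandard patterns.

\subsection{A twisting unit}

An order containing $pV\cap F_1$ also contains $\Z$ and the products of elements of $pV\cap F_1$. To keep these apart from $V$, we multiply $V$ by a unit. For $T\ge1$ and $\xi\in\Omega$ with denominator ideal $\fb$, put
\[
H_T(\xi)=\nm(\fb)\,\nm(\max(1,|\xi|/T)).
\]

\begin{lemma}\label{lem:twist}
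There is a unit $\lambda\in\A$ with the following property. Let $\fq\mid p^3$ be an ideal of $\O_{F_1}$, let $a,b,c\in\O_{F_1}$, and let $T$ be a positive integer. Suppose that $\xi\in\Omega$ is integral at the primes dividing $\fq$, and that
\[
\xi\equiv c\lambda^{-1}+a+b\lambda\pmod\fq,\qquad LT\,H_T(\xi)^6\le\nm(\fq).
\]
Suppose also that the set of primes $\fp$ with $\ord_\fp c<\ord_\fp\fq$ is empty or has measure at least $1/2$. Then $b\equiv c\equiv0\pmod\fq$.
\end{lemma}

\begin{proof}
The elements of $\E$ are pairwise incongruent modulo $p$. So they occupy infinitely many classes modulo $\fp\A$ for some prime $\fp\mid p$ of $F_1$, and by conjugation for all of them. For each such $\fp$, choose an infinite set $\E_\fp\subseteq\E$ of units that are pairwise incongruent modulo $\fp\A$. Choose also an infinite set $\E'\subseteq\E$ containing no pair $\pm\ve$. Let $j$ be large in terms of $p$. To each point of $\prod_\fp\E_\fp\times(\E')^j$, attach the product $\lambda$ of its coordinates.

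Suppose that each of these $\lambda$ has a counterexample $\xi$. There are finitely many possibilities for $\fq$, $T$ and the classes of $a,b,c$ modulo $\fq$. By the product Ramsey theorem, these data are constant on a product set with three elements in each coordinate.

We will use the following observation. Consider a linear combination of at most six of the $\xi$, with coefficients $\theta\in\A$ satisfying $\|\theta\|\le C$. If it is congruent to $0$ modulo $\fq$, then it is zero. Indeed, otherwise the product formula gives $\nm(\fq)\le CT\max H_T(\xi)^6\le C\nm(\fq)/L$, which is false for large $L$.

Write $\lambda'$ for the product of the last $j$ coordinates. We vary one of the other coordinates, through its values $\ve_1,\ve_2,\ve_3$, and keep the rest of them fixed. Let $\xi_1,\xi_2,\xi_3$ be the corresponding elements. If $c\not\equiv0\pmod\fq$, put
\[
\zeta(\lambda')=(\ve_2-\ve_3)\xi_1+(\ve_3-\ve_1)\xi_2+(\ve_1-\ve_2)\xi_3 .
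\]
The terms with $a$ and $b$ cancel, so $\zeta(\lambda')\equiv e\lambda'^{-1}\pmod\fq$, where $e$ is $c$ times a unit times $(\ve_1-\ve_2)(\ve_2-\ve_3)(\ve_3-\ve_1)$. The last product is bounded and nonzero, so it vanishes on a set of measure less than $1/2$. Thus $e\not\equiv0\pmod\fq$.

If $c\equiv0\pmod\fq$, then $\ord_\fp b<\ord_\fp\fq$ for some $\fp$. We vary the coordinate in $\E_\fp$ and put $\zeta(\lambda')=\xi_1-\xi_2$. Then $\zeta(\lambda')\equiv e\lambda'$ with $e\not\equiv0\pmod\fq$.

In both cases $\zeta(\lambda')\equiv e\lambda'^{\pm1}$, with a fixed sign and a fixed $e\not\equiv0$. By the observation, the nonzero number $\zeta(\lambda')\lambda'^{\mp1}$ does not change when one of the last $j$ coordinates changes. So it is constant. As $H(\zeta(\lambda'))\le Cp^3$, all quotients of two of the $\lambda'$ have height at most $Cp^6$.

These quotients include all the products $\omega_1^{\pm1}\cdots\omega_j^{\pm1}$, for certain totally real units $\omega_i\ne\pm1$. By Schinzel's theorem \cite{Sz}, $\log H(\omega_i)\ge\frac12\log\frac{1+\sqrt5}2$. The logarithmic height of a unit is half the mean of $|\log|\cdot||$ over the real places. Applying the inequalities of Khintchine and Cauchy--Schwarz at each place, we find that the average of $\log H$ over the signs is at least
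\[
C^{-1}j^{-1/2}\sum_i\log H(\omega_i)\ge C^{-1}\sqrt j .
\]
For large $j$ this is a contradiction.
\end{proof}

Put $K_n=F_1(\lambda)$, and let $K\supseteq K_n$ be any layer. For a subspace $W\subseteq\F_p^X$, define
\[
V_W=\{u\in V\cap\O_{F_1}:\phi(u)\in W\},\qquad
\O_W=\Z+p\lambda V_W+p^2\lambda^2\O_{F_1}+p^3\O_K .
\]
This set is closed under multiplication, so it is an order of $K$.

\begin{lemma}\label{lem:lower}
For $W=\F_p^X$, we have $\P(\O_W)\ge n$.
\end{lemma}

\begin{proof}
The element $p^2\lambda^2\alpha_0$ is a sum of squares in $\O_W$. Let $y^2$ occur in a representation of it. Then $\|y/\lambda\|\le pR$, and $y/\lambda\equiv c\lambda^{-1}+pu+p^2b\lambda\pmod{p^3}$ with $c\in\Z$, $u\in V_W$ and $b\in\O_{F_1}$. Lemma \ref{lem:twist}, with $\fq=(p^3)$ and $T=pR$, gives $y/\lambda\equiv pu\pmod{p^3}$. So $y/(p\lambda)\in V$. By Proposition \ref{prop:V}(1), the length of $p^2\lambda^2\alpha_0$ is $10r\ge n$.
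\end{proof}

\subsection{Elements of length $n+1$}

\begin{lemma}\label{lem:structure}
Let $\gamma=y_1^2+\dots+y_{n+1}^2$, with $y_i\in\O_W$, have length $n+1$ in $\O_W$. After changing signs of the $y_i$, there are a set $I$ containing all but at most $n/100$ of the indices, an element $\rho\in K^\times$, and an integer $c$ prime to $p$ such that, for $i\in I$,
\[
y_i=\rho x_i,\qquad y_i\in p\lambda cx_i+p^2\lambda^2\O_{F_1}+p^3\O_K .
\]
Here the $x_i$ lie in $X\cap W$ and form part of a standard representation.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:large}, $\nm(\gamma)<p^{6+\eta}$. So $\tau=\sqrt{\gamma/n}$ has $\nm(\tau)\le Cp^{1+\eta/2}$. Put $t_i=\max(1,|y_i|/\tau)$. Then $\sum t_i^2\le2n+1$, and hence $\sum\nm(t_i)^2\le2n+1$. Therefore the set $I=\{i:\nm(t_i)\le20\}$ omits at most $n/100$ indices. From now on, all indices lie in $I$. Write
\[
y_i\equiv c_i+p\lambda u_i+p^2\lambda^2b_i\pmod{p^3},\qquad c_i\in\Z,\quad u_i\in V_W,\quad b_i\in\O_{F_1}.
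\]
We will show that $p^3\mid c_i$ and that $(u_i)$ is a pattern.

There is a number $g(M)$ such that every sum of squares of integral linear forms in $M$ variables is a sum of $g(M)$ such squares \cite{BCIL}. As in \cite{KY}, it follows that the $y_i$ span a $\Q$-vector space of dimension at least $M$. Otherwise $\sum_{i\in I}y_i^2$ could be shortened.

Choose $M$ linearly independent elements among the $y_i$. By the pigeonhole principle, they have a nonzero integral combination $y^*=\sum a_iy_i$ with $|a_i|\le p^{3/M}$ and $p^3\mid\sum a_ic_i$. Then
\[
v^*:=y^*/(p\lambda)\equiv u^*+p\lambda b^*\pmod{p^2}\qquad\text{with }u^*,b^*\in\O_{F_1},
\]
and for each $i$,
\begin{equation}\label{eq:size}
\nm(\max(|y_i|,|y^*|))\le Mp^{3/M}20^{M+1}\nm(\tau)\le p^{1+1/50}.
\end{equation}
In particular, $v^*$ and $u^*$ vanish on a set of measure at most $1/50$.

Let $\fq$ be the product of $\fp^2$ over the primes $\fp\mid p$ of $F_1$ that do not divide $u^*$. Then $\nm(\fq)\ge p^{2-1/25}$. The element $\xi=py_i/y^*=y_i/(\lambda v^*)$ has $H_p(\xi)\le p^{1/50}$ by \eqref{eq:size}, and
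\[
\xi\equiv\frac{c_i\lambda^{-1}+pu_i}{u^*+p\lambda b^*}\equiv\frac{c_i}{u^*}\lambda^{-1}+p\Bigl(\frac{u_i}{u^*}-\frac{c_ib^*}{(u^*)^2}\Bigr)\pmod\fq .
\]
Lemma \ref{lem:twist}, with $T=p$, gives $p^2\mid c_i$.

Hence $v_i=y_i/(p\lambda)$ is integral, and $v_i\equiv u_i\pmod p$. We have
\[
\nm(\max(|v_i|,|v_j|))\le400\nm(\tau)/p\le p^\eta .
\]
So $u_i$ vanishes on a set of measure at most $\eta$, and $H(v_i/v_j)\le p^\eta$. For $\sigma\in\Gal(\Omega/F_1)$, the difference $v_i/v_j-\sigma(v_i/v_j)$ vanishes wherever $u_j$ is a unit. By \eqref{eq:vanish}, $v_i/v_j\in F_1$. Choose a tuple $(P_i)$ in $\O_{F_1}$ that is proportional to $(v_i)$ and generates an ideal prime to $p$.

The factor $v_i/P_i$ is integral above $p$, so $P^*=\sum a_iP_i$ is a unit at each prime above $p$ where $v^*$ is. Modulo $p^3$, the identity $p(P^*v_i-P_iv^*)=0$ has the form
\[
0\equiv c_iP^*\lambda^{-1}+a+b\lambda\qquad\text{with }a,b\in\O_{F_1}.
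\]
By Lemma \ref{lem:twist}, $p^3\mid c_i$. The same lemma, applied to $p(P_iv_j-P_jv_i)=0$, now gives $P_iu_j\equiv P_ju_i\pmod{p^2}$. So $(u_i)_{i\in I}$ is a pattern of $V$.

Suppose that it is not standard, and take the $a_{li}$ from Proposition \ref{prop:V}(2). The $k$ elements $\sum_ia_{li}y_i$ lie in $\O_W$, and their squares add up to $\sum_{i\in I}y_i^2$. This is impossible, since $k<|I|$. So the pattern is standard. After changing signs, we get $y_i=\rho x_i$ and $u_i\equiv cx_i\pmod{p^2}$ with $p\nmid c$. Finally, $x_i\in W$ because $\phi(u_i)\in W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a subspace $W\subseteq\F_p^X$ \emph{$e$-admissible} if $\P(\O_W)\ge n$, exactly $e$ blocks have no packet contained in $W$, and every other block has at least $n^2-en$ packets contained in $W$. By Lemma \ref{lem:lower}, the whole space is $0$-admissible. Since $e\le r$, we can choose an $e$-admissible $W$ with $e$ maximal. We claim that $\P(\O_W)=n$.

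Suppose that $\P(\O_W)>n$. Any part of a shortest representation is again a shortest representation, so some $\gamma=\sum y_i^2$ has length exactly $n+1$. Apply Lemma \ref{lem:structure}. Let $\mathcal B$ be the set of blocks for which a whole packet occurs among the $x_i$. Then $0.99n\le|I|\le9r+|\mathcal B|$, so $|\mathcal B|>n/100$.

Each $y_i$ with $i\notin I$ lies in the order attached to a subspace of $W$ of dimension at most one. So all of them lie in $\O_{W_0}$, for some $W_0\subseteq W$ with $\dim W_0\le n/100$. Let $\pi$ be the projection of $\F_p^X$ onto the coordinates in the blocks of $\mathcal B$. Choose a set $\Pi$ of at most $n/100$ of these coordinates such that
\begin{equation}\label{eq:pivot}
\text{if $w\in W_0$ has zero coordinates on $\Pi$, then $\pi(w)=0$.}
\end{equation}
Some block $B\in\mathcal B$ does not meet $\Pi$.

We now change the representation of $\gamma$ so that it avoids $\Pi$. Suppose that a packet occurring among the $x_i$ meets $\Pi$. Its block has at least $n^2-rn>|\Pi|$ packets in $W$, so one of them is disjoint from $\Pi$. By \eqref{eq:unit}, each element $x'$ of this new packet can be written as $\sum a_ix_i$, with $a_i\in\O_{F_1}$ and $x_i$ in the old packet. Then
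\[
\rho x'=\sum a_iy_i\in p\lambda cx'+p^2\lambda^2\O_{F_1}+p^3\O_K\subseteq\O_W .
\]
The two packets have the same sum of squares, so we can exchange them. Thus we may assume that no $x_i$ lies in $\Pi$.

Let $x_{i_0}$ be one of the ten elements $x_i$ that lie in $B$. Let $X'$ consist of the other nine, together with all the elements of $X\cap W$ outside $B\cup\Pi$. Put
\[
W'=W_0+\operatorname{span}X'\subseteq W .
\]
All the $y_i$ with $i\ne i_0$ lie in $\O_{W'}$. The sum of their squares has length $n$ in $\O_W$, and hence also in the suborder $\O_{W'}$. So $\P(\O_{W'})\ge n$.

If $x\in B\cap W'$, write $x=w+w'$ with $w\in W_0$ and $w'\in\operatorname{span}X'$. Then $w$ has zero coordinates on $\Pi$, so $\pi(w)=0$ by \eqref{eq:pivot}, and hence $x\in X'$. Thus $W'$ contains only nine elements of $B$, and so no packet of $B$. Every other block has lost at most $|\Pi|\le n$ packets. Therefore $W'$ is $(e+1)$-admissible, contrary to the choice of $e$.

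We have shown that every layer $K\supseteq K_n$ has an order $\O_W\supseteq p^3\O_K$ with $\P(\O_W)=n$. There are infinitely many such layers, and the theorem follows.
\end{proof}

\section{The case $n<n_0$}\label{sec:small}

Theorem \ref{thm:main} leaves finitely many values undecided. We have not computed $n_0$. The value given by the proof is very large, mainly because the exponent $\eta$ is so small. Table \ref{tab:small} lists the small values that we know to occur; the quadratic examples are collected in \cite[Section 3]{KRS}.

\begin{table}[h]
\begin{tabular}{|c|l|c|}
\hline
$\P(\O)$ & Example of $\O$ & Reference\\
\hline
$3$ & $\Z[\sqrt2]$ & \cite{Pe,KRS}\\
$4$ & $\Z$ & Lagrange\\
$5$ & $\Z[\sqrt{10}]$ & \cite{Pe}\\
$6$ & $\Z[\rho]$, where $\rho^3-3\rho^2-6\rho-1=0$ & \cite{Ti}\\
$7$ & the ring of integers of $\Q(\sqrt{10},\sqrt{11})$ & \cite{KRS}\\
\hline
\end{tabular}
\medskip
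\caption{Small Pythagoras numbers of totally real orders.}\label{tab:small}
\end{table}

We expect that every $n\ge3$ occurs. Our orders lie in $\Z+p\O_K$, so they are not maximal, and the last step of the proof depends on passing to suborders. We do not know whether every large integer is also the Pythagoras number of the full ring of integers of a number field.

\end{document}
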